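\documentclass[a4paper,leqno,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{miniremark}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\LM}{\mathscr{L}}
\newcommand{\cnt}[1]{\mathscr{C}^{#1}}
\newcommand{\oball}[2]{\mathbf{U}(#1,#2)}
\newcommand{\cball}[2]{\mathbf{B}(#1,#2)}
\newcommand{\um}[1]{\boldsymbol{\alpha}(#1)}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\ud}{\,\mathrm{d}}
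\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\without}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Clos}{Clos}

\title{A Short Proof of Quadratic Flatness\\
  for Codimension-One Varifolds\\
  with Bounded Anisotropic First Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the quadratic flatness theorem of Kolasi\'nski and Santilli, under its
  original hypotheses. The theorem provides two tangent balls, disjoint from the support, at almost
  every point of the support of a codimension-one varifold with bounded anisotropic mean
  curvature. We test the barrier principle with a single quadratic polynomial and obtain a Lipschitz
  estimate for the directions of balls that touch the support from one side. Quadratic flatness then
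  follows from the definition of Hausdorff measure and its basic density theorem. The argument needs
  no curvatures of closed sets, no Steiner or coarea formula, and no Minkowski content.
\end{abstract}

\section{Introduction}

In Allard's theory \cite{Allard1972}, first order flatness of the support of a varifold comes from
the monotonicity formula. Second order results were obtained much later. For integral varifolds of
codimension one with sufficiently integrable mean curvature, Sch\"atzle \cite{Schatzle} showed that
at almost every point the support passes between two tangent balls. This property is called
\emph{quadratic flatness}. In arbitrary codimension, rectifiability of class $\cnt{2}$ is due to
Menne \cite{Menne} for integral varifolds of locally bounded first variation, and to Santilli
\cite{Santilli21} for varifolds of bounded mean curvature whose density is bounded away from zero.

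For anisotropic integrands the monotonicity formula is lost; cf.~\cite{Allard1974}. Nevertheless,
Kolasi\'nski and Santilli \cite{KS} proved quadratic flatness in codimension one when the
anisotropic mean curvature is bounded. They used it to verify the hypotheses of Allard's anisotropic
regularity theorem \cite{Allard1986} at almost all points of density one, and later to prove
perpendicularity and locality of the mean curvature \cite{KS26}. Anisotropic Michael--Simon
inequalities \cite{FT,DGPR} and an $\eps$-regularity theorem in arbitrary codimension \cite{DFT}
have appeared since. These involve hypotheses on the density of the varifold, whereas the quadratic
flatness theorem has none.

The purpose of this paper is to prove that theorem by elementary means. To state it, associate with
$A \subseteq \R^{n+1}$ the \emph{unit normal bundle}
\[
  N(A) = (\Clos A \times \Sn) \cap
  \{ (a,\nu) : \dist(a + r\nu, A) = r \text{ for some } r > 0 \} ,
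\]
and write $N(A,a) = \{ \nu : (a,\nu) \in N(A) \}$ and $\pp(a,\nu) = a$.

\begin{theorem}[Quadratic flatness, {\cite[Theorem~1.1]{KS}}]
  \label{thm:main}
  Suppose
  \begin{gather*}
    \text{$\phi$ is a uniformly convex norm of class $\cnt{2}$ on $\R^{n+1}$} ,
    \quad 0 \le H < \infty , \\
    \text{$V$ is an $n$-dimensional varifold in an open set $\Omega \subseteq \R^{n+1}$} ,
    \quad \| \delta_\phi V \| \le H \| V \| , \\
    A = \spt \| V \| , \quad \LM^{n+1}(A) = 0 , \quad
    \text{$\HM^n \restrict \pp[N(A)]$ is a Radon measure over $\Omega$} , \\
    S = A \cap \{ a : N(A,a) = \{ \nu, -\nu \} \text{ for some } \nu \in \Sn \} .
  \end{gather*}

  Then $\HM^n(A \without S) = 0$, the measure $\HM^n \restrict A$ is Radon over $\Omega$, and
  countably many hypersurfaces of class $\cnt{2}$ cover $\HM^n$ almost all of $A$.
\end{theorem}

The proof in \cite{KS} is built on the curvature theory of arbitrary closed sets
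\cite{HugSantilli,KS23}. Second order differentiability of the distance function is used to define
principal curvatures almost everywhere on $N(A)$, and the barrier principle bounds them. The Steiner
formula of \cite{HugSantilli} and the coarea formula on $N(A)$ then give the exact Minkowski content
of each compact subset of $A$. Two lower bounds for this content complete the argument.

We keep the barrier principle, and also the idea of comparing the volume swept out by normal
segments with the area of their feet. The curvature theory is replaced by an inequality between two
points. If balls of a small radius $r$ touch $A$ at $a$ and $b$ from directions $\nu$ and $\eta$
with $\nu \bullet \eta \ge 0$, then
\begin{equation}
  \label{eq:intro}
  r \, |\nu - \eta| \le \Gamma \, |a - b| ,
\end{equation}
where $\Gamma$ depends only on $n$ and $\phi$; see~\ref{lem:basic}. Otherwise the two balls would
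confine $A$ to a wedge, and a quadratic polynomial would violate the barrier principle. By
\eqref{eq:intro}, the normal segments issuing from a set of diameter $d$ lie in boundedly many tubes
of radius comparable to $d$. The comparison of volume and area is then immediate from the definition
of $\HM^n$; see~\ref{lem:volume}. Finally, one density argument disposes both of the points with no
normal and of the points with exactly one normal; see~\ref{thm:nh}. Like the original proof, this
one applies to $(n,h)$~sets, so it also yields \cite[Theorem~3.3]{KS}. The deduction of regularity
from Theorem~\ref{thm:main} and \cite{Allard1986}, given in \cite[\S4]{KS}, is unaffected and is not
repeated here.

Several ingredients have precedents. The barrier principle \ref{lem:barrier} is known; see
\cite{White}, \cite{DDH} and \cite[Lemma~4.11]{DKS}. We include a proof, which uses the vector field
of Solomon and White \cite{SolomonWhite}. Excluding wedges by the maximum principle is also
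familiar; cf.~\cite{White,DDH}. The closest predecessor of \eqref{eq:intro} is its infinitesimal,
almost everywhere form, the curvature bound \cite[Lemma~3.1]{KS}; for the area integrand see
\cite{Santilli20}. In the latter paper, following an idea of Menne, the barrier principle is also
used to show that a certain convex hypersurface is of class $\cnt{1,1}$. One may regard
\eqref{eq:intro} as a geometric analogue of Caffarelli's $\cnt{1,1}$ estimate for the convex
envelope of a supersolution \cite[Chapter~3]{CaffarelliCabre}. Passing from a lower density bound
for contact points to an almost everywhere statement is the scheme of Trudinger \cite{Trudinger},
adapted to varifolds in \cite{Schatzle,Santilli21}.

Beyond calculus and the basic properties of measures, we quote only the three textbook facts listed
in~\ref{mr:classical}. Two of them serve solely for the covering by hypersurfaces of class
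$\cnt{2}$.

\section{Preliminaries}

\subsection*{Notation}

\begin{miniremark}
  Throughout, $n \ge 1$ and $\Omega \subseteq \R^{n+1}$ is open. The scalar product is $\bullet$,
  and $\oball ar$ and $\cball ar$ are the open and the closed Euclidean ball. The volume of the unit
  ball of $\R^k$ is $\um{k}$. Lebesgue measure $\LM^{n+1}$ and Hausdorff measure $\HM^n$ are outer
  measures, the latter defined by means of the sums $\sum_i \um{n} 2^{-n} (\diam F_i)^n$.
\end{miniremark}

\begin{miniremark}
  The norm $\phi$ is of class $\cnt{2}$ away from the origin, and there is $\gamma > 0$ such that
  $\Der^2 \phi(u)(v,v) \ge \gamma |v|^2$ whenever $u \in \Sn$ and $v \bullet u = 0$. For $w \ne 0$
  and $v \in \R^{n+1}$, homogeneity and convexity give
  \begin{gather}
    \label{eq:euler}
    \nabla \phi(w) \bullet w = \phi(w) , \qquad
    | \nabla \phi(w) \bullet v | \le \phi(v) , \qquad
    \Der^2 \phi(w)(w,v) = 0 , \\
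    \label{eq:elliptic}
    \Der^2 \phi(w)(v,v) \ge \gamma |w|^{-3} \bigl( |w|^2 |v|^2 - (w \bullet v)^2 \bigr) .
  \end{gather}
  The right side of \eqref{eq:elliptic} is the second derivative of $\gamma |\cdot|$. Hence
  $\phi - \gamma |\cdot|$ is convex on segments that miss the origin, and by continuity on all
  segments. Comparing it with its tangent plane at $u \in \Sn$ we get
  $\phi(\nu) - \nu \bullet \nabla \phi(u) \ge \gamma (1 - \nu \bullet u) = \frac{\gamma}{2} |\nu -
  u|^2$ for $\nu \in \Sn$. The same holds for $-u$, and $\nabla \phi$ is odd, so
  (cf.~\cite[3.2]{Allard1986})
  \begin{equation}
    \label{eq:gap}
    \phi(\nu) - | \nu \bullet \nabla \phi(u) |
    \ge \tfrac{\gamma}{2} \min \{ |\nu - u| , |\nu + u| \}^2
    \quad \text{for $u, \nu \in \Sn$} .
  \end{equation}
\end{miniremark}

\begin{miniremark}
  \label{mr:classical}
  We use the following classical results.
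  \begin{itemize}
  \item[(a)] \emph{Density theorem} \cite[2.10.19(4)]{Federer}. If $M \subseteq \Omega$ is a Borel
    set and $\HM^n \restrict M$ is finite on compact subsets of $\Omega$, then
    $\lim_{r \to 0^+} r^{-n} \HM^n(M \cap \cball ar) = 0$ for $\HM^n$ almost all
    $a \in \Omega \without M$.
  \item[(b)] \emph{Whitney's extension theorem} \cite[Chapter~VI, Theorem~4]{Stein}. Suppose
    $K \subseteq \R^{n+1}$ is compact, $\nu : K \to \R^{n+1}$ is Lipschitz, $L < \infty$, and
    $|(b-a) \bullet \nu(a)| \le L |b-a|^2$ for $a,b \in K$. Then some function
    $u : \R^{n+1} \to \R$ of class $\cnt{1,1}$ satisfies $u = 0$ and $\nabla u = \nu$ on $K$.
  \item[(c)] \emph{Lusin type approximation} \cite[3.1.15]{Federer}. A function of class $\cnt{1,1}$
    on an open subset of $\R^n$ agrees with a function of class $\cnt{2}$ outside a set of
    arbitrarily small Lebesgue measure.
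  \end{itemize}
\end{miniremark}

\subsection*{Anisotropic first variation}

\begin{miniremark}
  An $n$-dimensional varifold $V$ in $\Omega$ is a Radon measure on the set of pairs $(x,T)$, where
  $x \in \Omega$ and $T$ is a hyperplane through the origin. Its projection to $\Omega$ is
  $\| V \|$. For a vector field $g$ of class $\cnt{1}$ with compact support in $\Omega$ put
  \[
    \Div_\nu g = \phi(\nu) \Div g - \nu \bullet \Der g \, \nabla \phi(\nu)
    \quad \text{for $\nu \in \Sn$} ,
    \qquad
    \delta_\phi V(g) = \int \Div_{\nu(T)} g(x) \ud V(x,T) .
  \]
  Here $\nu(T)$ is either unit normal of $T$. The condition $\| \delta_\phi V \| \le H \| V \|$
  means that for all such $g$
  \begin{equation}
    \label{eq:variation}
    \delta_\phi V(g) \le H \int |g| \ud \| V \| .
  \end{equation}
\end{miniremark}

\subsection*{The barrier principle}

\begin{definition}[cf.~{\cite[Definition~3.1]{DDH}}]
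  \label{def:nh}
  Let $0 \le h < \infty$. A relatively closed set $A \subseteq \Omega$ is an \emph{$(n,h)$~subset of
    $\Omega$} (with respect to $\phi$) if
  \[
    \Div ( \nabla \phi \circ \nabla f )(z) \le h
  \]
  whenever $z \in A$, $f$ is smooth near $z$, $\nabla f(z) \ne 0$, and $f|A$ has a local maximum
  at~$z$.
\end{definition}

\begin{remark}
  \label{rem:scaling}
  The left side is the anisotropic mean curvature of the level set of $f$ through $z$. The
  definition in \cite{KS} is phrased with smooth domains containing $A$, and is equivalent by
  \cite[Proposition~3.1]{DDH}; our proof of Theorem~\ref{thm:main} does not use this equivalence.
  Since $\nabla \phi$ is positively homogeneous of degree zero, the map $x \mapsto (x-a)/r$ takes
  $(n,h)$~sets to $(n,hr)$~sets.
\end{remark}

\begin{lemma}
  \label{lem:barrier}
  Suppose $V$ is an $n$-dimensional varifold in $\Omega$, $\| \delta_\phi V \| \le H \| V \|$, and
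  $h = H \sup_{\Sn} |\nabla \phi| / \inf_{\Sn} \phi$. Then $A = \spt \| V \|$ is an $(n,h)$~subset
  of $\Omega$.
\end{lemma}

\begin{proof}
  Assume that $f$ and $z$ violate~\ref{def:nh}. Replace $f(x)$ by $f(x) - f(z) - |x-z|^4$, which
  does not change the first two derivatives at $z$, and set $X = \nabla \phi \circ \nabla f$. Since
  $\Div X(z) > h$, there are $\sigma > 0$ and a ball $B = \cball{z}{2\rho} \subseteq \Omega$ on
  which $\nabla f \ne 0$ and
  \[
    \phi(\nu) \Div X \ge H |X| + 2 \sigma \quad \text{for all $\nu \in \Sn$} ,
  \]
  and such that $f(x) \le -|x-z|^4$ for $x \in A \cap B$. Let $\zeta$ be a smooth function with
  compact support in $\oball{z}{2\rho}$ that equals $1$ on $\oball{z}{\rho}$. For
  $0 < \eps < \rho^4$ define
  \[
    \psi = \max \{ f + \eps , 0 \} , \qquad
    g = \zeta \psi^2 X , \qquad
    W = \oball{z}{\rho} \cap \{ x : \psi(x) > 0 \} .
  \]
  Then $g$ is of class $\cnt{1}$, and both $g$ and $\Der g$ vanish on $A \without W$. On $A \cap W$
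  we have $0 < \psi \le \eps$ and, for $\nu \in \Sn$,
  \begin{align*}
    \Div_\nu g
    = {} & 2 \psi \bigl[ \phi(\nu) \phi(\nabla f)
           - (\nu \bullet X) (\nabla f \bullet \nabla \phi(\nu)) \bigr] \\
         & + \psi^2 \bigl[ \phi(\nu) \Div X - \nu \bullet \Der X \, \nabla \phi(\nu) \bigr] .
  \end{align*}
  Let $u = \nabla f / |\nabla f|$ and $t = \min \{ |\nu - u| , |\nu + u| \}$. By \eqref{eq:euler}
  and \eqref{eq:gap} the first bracket is at least $c t^2 / 2$, where
  $c = \gamma \inf_B \phi(\nabla f) > 0$. By \eqref{eq:euler} the image of $\Der X$ is orthogonal to
  $u$. Thus $| \nu \bullet \Der X \, \nabla \phi(\nu) | \le C t$, where
  $C = \sup_B \| \Der X \| \sup_{\Sn} |\nabla \phi|$. Neither $c$ nor $C$ depends on $\eps$, so for
  small $\eps$
  \[
    \Div_\nu g - H |g|
    \ge \psi^2 \Bigl( \frac{c t^2}{\eps} - C t + 2 \sigma \Bigr)
    \ge \psi^2 \Bigl( 2 \sigma - \frac{\eps C^2}{4c} \Bigr)
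    \ge \sigma \psi^2 > 0
    \quad \text{on $A \cap W$} .
  \]
  As $W$ is a neighbourhood of $z \in \spt \| V \|$, integration with respect to $V$
  contradicts~\eqref{eq:variation}.
\end{proof}

\subsection*{Normal bundle and nearest points}

\begin{miniremark}
  \label{mr:normal}
  Suppose $A \subseteq \Omega$ is relatively closed. For $r > 0$ let $N_r$ be the set of pairs
  $(a,\nu) \in A \times \Sn$ with $A \cap \oball{a + r\nu}{r} = \varnothing$. This condition reads
  \begin{equation}
    \label{eq:ball}
    (x - a) \bullet \nu \le \frac{|x-a|^2}{2r} \quad \text{for all $x \in A$} .
  \end{equation}
  The sets $N_r$ are relatively closed in $\Omega \times \Sn$ and grow as $r$ decreases. Their union
  is $N(A) \cap (\Omega \times \Sn)$.

  Suppose $a \in A$, $\cball{a}{2r} \subseteq \Omega$ and $x \in \oball ar \without A$. Let $b$ be a
  \emph{nearest point} of $x$, that is, a point of $\Clos A$ with $|x-b| = \dist(x,A)$. Then
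  $|x - b| \le |x - a| < r$, so
  \begin{equation}
    \label{eq:nearest}
    b \in A \cap \oball{a}{2r}
    \quad \text{and} \quad
    x = b + t \eta \quad \text{with $0 < t < r$ and $(b,\eta) \in N_t$} .
  \end{equation}
\end{miniremark}

\section{Quadratic flatness}

In this section $0 \le h < \infty$, $A$ is an $(n,h)$~subset of $\Omega$, and $N_r$ is as
in~\ref{mr:normal}. We prove Theorem~\ref{thm:nh}, which implies Theorem~\ref{thm:main}.

\begin{lemma}[Two-point estimate]
  \label{lem:basic}
  There is $0 < \Gamma < \infty$, depending only on $n$ and $\phi$, with the following property. If
  \[
    r > 0 , \quad hr \le 1 , \quad (a,\nu) , (b,\eta) \in N_r , \quad
    \cball ar \subseteq \Omega , \quad \nu \bullet \eta \ge 0 ,
  \]
  then $r |\nu - \eta| \le \Gamma |a - b|$.
\end{lemma}

\begin{proof}
  Let $\Lambda$ be the maximum of the Laplacian $\Delta \phi$ on $\Sn$. Fix $0 < \eps \le 1/100$
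  such that $\gamma / (108 \eps) > 1 + 18 \Lambda$, and put $\Gamma = \eps^{-2}$.
  By~\ref{rem:scaling} we may assume $a = 0$, $r = 1$ and $h \le 1$. Let $\theta = |\nu - \eta|$ and
  suppose, contrary to the assertion, that $|b| < \eps^2 \theta$. Set
  \[
    p = \nu + \eta , \qquad \tau = (\nu - \eta) / \theta , \qquad s = \eps \theta .
  \]
  Then $p \bullet \tau = 0$, $|b| \le s$ and $\theta |b| \le s^2$. Since $\nu \bullet \eta \ge 0$,
  we also have $\theta \le \sqrt{2} \le |p| \le 2$.

  We first confine $A \cap \cball 0s$ to a wedge. For $x$ in this set, \eqref{eq:ball} gives
  $x \bullet \nu \le s^2/2$ and
  \[
    x \bullet \eta = (x - b) \bullet \eta + b \bullet \nu + b \bullet (\eta - \nu)
    \le 2 s^2 + \tfrac 12 s^2 + s^2 \le 4 s^2 .
  \]
  Therefore
  \begin{equation}
    \label{eq:wedge}
    x \bullet p + \theta \, |x \bullet \tau| = 2 \max \{ x \bullet \nu , x \bullet \eta \} \le 8 s^2
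    \quad \text{for $x \in A \cap \cball 0s$} .
  \end{equation}

  Now consider the polynomial
  \[
    f(x) = x \bullet p + \eps^{-1} (x \bullet \tau)^2 - 9 |x|^2 .
  \]
  On $\cball 0s$ we have $\eps^{-1} |x \bullet \tau| \le \theta$. Hence \eqref{eq:wedge} yields
  $f(x) \le 8 s^2 - 9 |x|^2$ on the compact set $A \cap \cball 0s$. Since $0 \in A$ and $f(0) = 0$,
  the maximum of $f$ on this set is attained at a point $z$ with $|z| < s$. Put
  \[
    w = \nabla f(z) = p + 2 \eps^{-1} (z \bullet \tau) \tau - 18 z .
  \]
  As $18 |z| \le 1/3$, we have $|w| \le 2 + 2\sqrt{2} + 1/3 \le 6$, and the component of $w$
  orthogonal to $\tau$ has length at least $\sqrt{2} - 1/3 \ge 1$. Thus
  $\Der^2 \phi(w)(\tau,\tau) \ge \gamma / 216$ by~\eqref{eq:elliptic}, and
  $\Delta \phi(w) \le \Lambda$ because $|w| \ge 1$. It follows that
  \[
    \Div ( \nabla \phi \circ \nabla f )(z)
    = 2 \eps^{-1} \Der^2 \phi(w)(\tau,\tau) - 18 \, \Delta \phi(w)
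    \ge \frac{\gamma}{108 \eps} - 18 \Lambda > 1 \ge h ,
  \]
  which contradicts~\ref{def:nh}.
\end{proof}

\begin{corollary}
  \label{cor:fibre}
  If $a \in A$ and $\nu, \eta \in N(A,a)$, then $\eta = \pm \nu$.
\end{corollary}

\begin{proof}
  Suppose $\eta \ne -\nu$ and let $\xi = (\nu + \eta) / |\nu + \eta|$. Adding the inequalities
  \eqref{eq:ball} for $\nu$ and $\eta$ shows that $\xi \in N(A,a)$. Since
  $\xi \bullet \nu = \xi \bullet \eta \ge 0$, Lemma~\ref{lem:basic} with $b = a$ and $r$ small gives
  $\nu = \xi = \eta$.
\end{proof}

\begin{lemma}[Volume swept by normal segments]
  \label{lem:volume}
  Suppose $r > 0$, $hr \le 1$, $F \subseteq A$, $\cball br \subseteq \Omega$ for all $b \in F$, and
  \[
    Y_r(F) = \{ b + t \eta : b \in F ,\ 0 < t \le r ,\ (b,\eta) \in N_t \} .
  \]
  Then $\LM^{n+1}(Y_r(F)) \le \Gamma' r \, \HM^n(F)$, where
  $\Gamma' = 3 \cdot 2^{2n+1} (1 + 2\Gamma)^n$.
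\end{lemma}

\begin{proof}
  Assume first that $\rho = (1 + 2\Gamma) \diam F \le r$. Fix one of the $2^{n+1}$ closed orthants
  of $\R^{n+1}$; any two vectors in it have nonnegative scalar product. Consider those triples
  $(b,\eta,t)$ in the definition of $Y_r(F)$ for which $\eta$ lies in this orthant. If there are
  any, choose one of them, $(b_0,\eta_0,t_0)$, such that $t \le 2 t_0$ for all of them. For each
  such triple, both $(b,\eta)$ and $(b_0,\eta_0)$ belong to $N_{t/2}$. Lemma~\ref{lem:basic} then
  gives $t |\eta - \eta_0| \le 2 \Gamma |b - b_0|$, so
  \[
    | (b + t \eta) - (b_0 + t \eta_0) | \le \rho .
  \]
  All these points $b + t\eta$ therefore lie in one cylinder of radius $\rho$ and height
  $r + 2\rho \le 3r$. Summing over the orthants we obtain
  \[
    \LM^{n+1}(Y_r(F)) \le 2^{n+1} \cdot 3r \, \um{n} \rho^n
    = \Gamma' r \, \um{n} 2^{-n} (\diam F)^n .
  \]

  In general, write $F$ as a countable union of sets $F_i$ of diameter at most $r / (1 + 2\Gamma)$.
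  Then $Y_r(F) = \bigcup_i Y_r(F_i)$. Add the estimates for the sets $F_i$ and take the infimum over
  all such families.
\end{proof}

\begin{theorem}
  \label{thm:nh}
  Suppose $A$ is an $(n,h)$~subset of $\Omega$,
  \begin{gather*}
    P = A \cap \pp[N(A)] , \quad
    S = A \cap \{ a : N(A,a) = \{ \nu, -\nu \} \text{ for some } \nu \in \Sn \} , \\
    \LM^{n+1}(A) = 0 , \quad \text{and} \quad
    \text{$\HM^n \restrict P$ is a Radon measure over $\Omega$} .
  \end{gather*}

  Then $\HM^n(A \without S) = 0$, the measure $\HM^n \restrict A$ is Radon over $\Omega$, and
  countably many hypersurfaces of class $\cnt{2}$ cover $\HM^n$ almost all of $A$.
\end{theorem}

\begin{proof}
  For $j = 1, 2, \ldots$ the sets
  \[
    P_j = \pp[N_{1/j}] \quad \text{and} \quad
    S_j = \{ a : (a,\nu) , (a,-\nu) \in N_{1/j} \text{ for some } \nu \}
  \]
  are relatively closed in $\Omega$, because $\Sn$ is compact. We have $P = \bigcup_j P_j$ and,
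  by~\ref{cor:fibre}, $S = \bigcup_j S_j$. Hence $A \without S$ is the union of the Borel sets
  \[
    E_0 = A \without P \quad \text{and} \quad E_j = P_j \without S \quad (j \ge 1) .
  \]
  Fix $j \ge 0$, write $E = E_j$, and let $a \in E$. We consider only radii $r$ with $hr \le 1$ and
  $\cball{a}{3r} \subseteq \Omega$.

  \medskip
  \emph{Claim. For every sufficiently small $r$ there is an open ball $G \subseteq \oball ar$ of
    radius $r/4$ such that no point of $G \without A$ has a nearest point in $E$.}
  \medskip

  If $j = 0$, any ball will do, since nearest points belong to $P$ by~\eqref{eq:nearest}. Let
  $j \ge 1$. By~\ref{cor:fibre}, for $b \in E$ the fibre $N(A,b)$ consists of a single vector
  $\nu(b)$, and $(b,\nu(b)) \in N_{1/j}$. The map $\nu : E \to \Sn$ is continuous at $a$. Indeed, if
  $b_i \to a$ in $E$, then every cluster point of $\nu(b_i)$ lies in $N(A,a)$, because $N_{1/j}$ is
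  relatively closed. Take
  \[
    G = \oball{a - \tfrac 34 r \nu(a)}{\tfrac 14 r} .
  \]
  Suppose $x \in G \without A$ has a nearest point $b \in E$. By \eqref{eq:nearest} we have
  $|b - a| < 2r$ and $x - b = |x-b| \, \nu(b)$. Using \eqref{eq:ball} at $(b,\nu(b))$ we find
  \begin{align*}
    0 < |x - b|
    & = (x - a) \bullet \nu(a) + (x - a) \bullet (\nu(b) - \nu(a)) + (a - b) \bullet \nu(b) \\
    & \le r \bigl( - \tfrac 12 + |\nu(b) - \nu(a)| + 2 j r \bigr) .
  \end{align*}
  For small $r$ the right side is negative for all $b \in E \cap \oball{a}{2r}$. This proves the
  claim.

  Let $F = (P \without E) \cap \oball{a}{2r}$. The claim and \eqref{eq:nearest} show that
  $G \without A \subseteq Y_r(F)$. Since $\LM^{n+1}(A) = 0$, Lemma~\ref{lem:volume} gives
  \[
    \um{n+1} (r/4)^{n+1} = \LM^{n+1}(G \without A)
    \le \Gamma' r \, \HM^n \bigl( (P \without E) \cap \oball{a}{2r} \bigr)
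  \]
  for all small $r$. Thus $P \without E$ has positive lower $n$-dimensional density at \emph{every}
  point of $E$. By~\ref{mr:classical}(a) with $M = P \without E$, this density is zero at $\HM^n$
  almost every point of $E$. Hence $\HM^n(E) = 0$. We conclude that $\HM^n(A \without S) = 0$. As
  $S \subseteq P \subseteq A$, the measure $\HM^n \restrict A$ equals $\HM^n \restrict P$ and so is
  Radon.

  It remains to cover $\HM^n$ almost all of $P$ by hypersurfaces of class $\cnt{2}$. This can be
  done for any closed set \cite{MenneSantilli}, but here it follows directly
  from~\ref{lem:basic}. Each $N_{1/j}$ is a countable union of compact sets $Z$ of diameter at most
  $1$. Fix such a $Z$ and put $K = \pp[Z]$. Choose $0 < r \le 1/j$ with $hr \le 1$ and
  $\cball ar \subseteq \Omega$ for all $a \in K$. Any two directions occurring in $Z$ have positive
  scalar product. By~\ref{lem:basic}, therefore, $Z$ is the graph of a map $\nu : K \to \Sn$ with
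  Lipschitz constant at most $\Gamma / r$. For $a, b \in K$, \eqref{eq:ball} yields
  \[
    \frac{|b-a|^2}{2r} \ge (b - a) \bullet \nu(a)
    \ge (b - a) \bullet \nu(b) - \frac{\Gamma |b-a|^2}{r}
    \ge - \frac{(1 + 2\Gamma) |b-a|^2}{2r} .
  \]
  By~\ref{mr:classical}(b) and the implicit function theorem, $K$ lies in finitely many graphs of
  $\cnt{1,1}$ functions of $n$ variables. By~\ref{mr:classical}(c), $\HM^n$ almost all of each such
  graph lies in countably many graphs of class $\cnt{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:barrier}, $A = \spt \| V \|$ is an $(n,h)$~subset of $\Omega$ for some
  $h < \infty$, and $\Omega \cap \pp[N(A)] = A \cap \pp[N(A)]$. Apply Theorem~\ref{thm:nh}.
\end{proof}

\begin{remark}
  Suppose only that $A$ is an $(n,h)$~subset of $\Omega$ with $\LM^{n+1}(A) = 0$. Then
  \eqref{eq:nearest} and~\ref{lem:volume} give the uniform lower bound
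  \[
    \HM^n \bigl( \pp[N(A)] \cap \oball{a}{2r} \bigr) \ge \um{n+1} \, r^n / \Gamma'
  \]
  whenever $a \in A$, $hr \le 1$ and $\cball{a}{3r} \subseteq \Omega$.
\end{remark}

\begin{remark}
  Some restriction on $\nu \bullet \eta$ is needed in~\ref{lem:basic}. The union of two parallel
  hyperplanes is an $(n,0)$~set, however close they are, and it is touched by arbitrarily large
  balls from opposite directions. This is why the directions are sorted into orthants
  in~\ref{lem:volume}.
\end{remark}

\end{document}
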